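\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\newcommand{\BTC}{\mathcal{BTC}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{Optimal generation of tree-child phylogenetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binary tree-child networks are a standard model of reticulate evolution, and several methods are known to generate them without repetitions. We show that both their exhaustive and their random generation can be done in optimal time, for every number $n$ of leaves and every number $k$ of hybrid nodes. All these networks can be listed so that consecutive ones differ by a single rSPR move, with constant worst-case time per network and linear memory. An exactly uniform random network can be drawn in expected time $O(n)$. The analysis also gives the number of networks up to a constant factor, uniformly in $k$.
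\end{abstract}

\maketitle

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages can merge as well as split. Among their many subclasses, the binary tree-child networks (BTC networks) of \citet{CRV} have received particular attention. Exhaustive searches need a way of producing all such networks, and benchmarks and null models need a way of drawing one uniformly at random.

\citet{CPS} proved that every BTC network with $n$ leaves results from a unique sequence of augmentation operations. This gave an injective generation procedure, an upper bound on the number of networks, and a random generator that is not uniform. Other injective procedures were found by \citet{CZ} and by \citet{CRP}. The latter is much faster than its predecessors; it prescribes the number of hybrid nodes and extends reduction sequences one pair at a time.

The counting problem has advanced further. \citet{FYZ} and \citet{CFLWY} encoded BTC networks by words, and the first of these papers determined their number up to a constant factor. Sharper asymptotics are due to \citet{MS} and \citet{PVa}. The recurrence conjectured by \citet{PB} was proved by \citet{LLLLX} and by \citet{YZb}, and \citet{PVb} has given a bijection for it. Such encodings allow uniform sampling in polynomial time by the recursive method, using tables with at least quadratically many large integers in general. We know of no earlier listing with constant delay, and of no uniform sampler running in linear time.

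Here we obtain both, for all $0\le k<n$.
\begin{itemize}
\item The BTC networks with $n$ leaves and $k$ hybrid nodes can be listed, each exactly once, so that each is obtained from the previous one by one rSPR move, in constant worst-case time and with $O(n)$ memory (Theorem~\ref{thm:list}).
\item An exactly uniform one can be drawn in expected time $O(n)$, with no precomputed tables (Theorem~\ref{thm:random}).
\end{itemize}
The same time bounds hold when $k$ is left free, which is the setting of \citet{CPS}. In particular, the rSPR graph of these networks has a Hamiltonian path. Hamiltonicity had been studied for spaces of trees \citep{GFS} and for the trees displayed by a network \citep{DLS}; for tree-child networks, \citet{BLS} studied connectedness under related moves.

Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:red} we reduce networks to trees with marked arcs. Sections~\ref{sec:gen} and~\ref{sec:random} deal with exhaustive and random generation, respectively. Section~\ref{sec:count} derives the order of magnitude of the number of networks, and Section~\ref{sec:concl} closes with some open questions.

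\section{Preliminaries}\label{sec:prelim}

A \emph{network} over $[n]=\{1,\dots,n\}$ is a directed acyclic graph without parallel arcs that has one \emph{root}, with (indegree, outdegree) equal to $(0,1)$, and whose other nodes are \emph{leaves} $(1,0)$, \emph{internal tree nodes} $(1,2)$ or \emph{hybrid nodes} $(2,1)$. The leaves are labeled bijectively by $[n]$ and count as tree nodes. The arc leaving the root is the \emph{stem}; deleting the root gives the convention of \citet{CPS}. A network is \emph{tree-child} if every non-leaf has a child that is a tree node. We write $\BTC_n$ for the set of these networks up to isomorphism, and $\BTC_{n,k}$ for those with $k$ hybrid nodes. A \emph{tree} is an element of $\BTC_{n,0}$.

A node is \emph{free} if it has two children that are tree nodes. A network in $\BTC_{n,k}$ has $n+k-1$ internal tree nodes, of which $2k$ have a hybrid child, so it has $n-1-k$ free nodes. It is \emph{ordered} if the children of each free node have been ordered. Let $\low(v)$ be the least leaf that can be reached from $v$ without entering a hybrid node. The children of a free node have different values of $\low$, and putting the smaller first gives the \emph{standard order}. No automorphism can exchange the children of a node, so each network has exactly $2^{n-1-k}$ non-isomorphic orderings.

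An \emph{rSPR move} \citep{Gambette} replaces three arcs $(a,z)$, $(z,b)$, $(c',c)$ by $(a,b)$, $(c',z)$, $(z,c)$, provided that the result is a network. We say that $z$ is moved onto $(c',c)$, or \emph{above $c$} if $c$ is a tree node. The third arc at $z$ travels with $z$.

Our machine is a RAM with words of $\Theta(\log n)$ bits, the usual word arithmetic, and a source of random bits and words. A listing algorithm keeps the current network in memory and updates it. In estimates, $c$ and $C$ are absolute positive constants, $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. We write $a^{(r)}=a(a+1)\cdots(a+r-1)$.

\section{Reduction of networks}\label{sec:red}

We reduce a network to a tree by deleting, at each hybrid node, the incoming arc that a search of the network meets first. This is a depth-first variant of the word encodings of \citet{FYZ} and \citet{CFLWY}. We begin with the inverse construction.

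\begin{defn}
A \emph{marking} of a tree $T$ is a set of $k$ arcs other than the stem, with distinct tails. These tails are the \emph{marked nodes}. A marked tree is \emph{ordered} if the children of each internal node are ordered, with the head of a marked arc always first. We then number the non-root nodes $v$ in preorder, $1\le\tau(v)\le2n-1$, and call the marked nodes $y_1,\dots,y_k$, where the numbers $\tau_i=\tau(y_i)$ increase with $i$.
\end{defn}

\begin{defn}
A \emph{completion} of an ordered marked tree is built as follows.
\begin{enumerate}
\item Subdivide the marked arc leaving each $y_i$ with a node $h_i$.
\item For $i=1,\dots,k$, choose a \emph{position} in the set
\[P_i=\{v\in T:\tau(v)\le\tau_i\}\cup\{z_1,\dots,z_{i-1}\},\]
subdivide the arc entering it with a node $z_i$, called a \emph{donor}, and add the arc $(z_i,h_i)$.
\end{enumerate}
\end{defn}

In other words, $z_i$ may lie anywhere on an arc of $T$ whose head has number at most $\tau_i$, below the hybrid node of that arc if there is one. Its position is the first node of $P_i$ below it on that arc. There are $\prod_i(\tau_i+i-1)$ completions.

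\begin{prop}\label{prop:bij}
Completions are ordered BTC networks. Every ordered network with $k$ hybrid nodes arises from exactly one ordered marked tree and exactly one choice of positions.
\end{prop}

\begin{proof}
Given a completion, list the nodes of $T$ in preorder, preceding each one by the nodes that subdivide its incoming arc, from top to bottom. Since $z_i$ comes before $y_i$, and $y_i$ before $h_i$, all arcs point forward and the graph is acyclic. The child of a hybrid node is a tree node, and so is the child of a donor along its arc of $T$, and the child of a node of $T$ along an unmarked arc. So the completion is tree-child. Its free nodes are the unmarked internal nodes of $T$, from which it inherits an order.

Conversely, let $N$ be an ordered network, and put the hybrid child first at each node that is not free. Explore $N$ with a stack that initially holds the child of the root. At each step pop a node, list it, and push those of its children all of whose parents have been listed, the first child last. As $N$ is acyclic, every non-root node is listed once. For each hybrid node $h$, let $z$ and $y$ be its parents, with $z$ listed first. Both are tree nodes, and neither has another hybrid child. Deleting the arcs $(z,h)$ leaves a spanning tree whose preorder is our list. Suppress the nodes $z$ and $h$, and mark the arcs that contained a hybrid node. We get an ordered marked tree. Each $h$ is the first node on its arc, because its parent $y$ is not suppressed, and each $z$ precedes the corresponding $y$. Hence $N$ is a completion of this marked tree.

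Finally, apply the exploration to a completion. By induction it follows the list of the first paragraph, because $h_i$ is pushed exactly when $y_i$ is listed. It therefore recovers the marked tree and the positions, which proves uniqueness.
\end{proof}

In a completion, $\low(v)$ for $v\in T$ is the least leaf reachable from $v$ along unmarked arcs. It depends only on the marked tree, and thus defines a standard order on it.

\begin{cor}\label{cor:bij}
Every network in $\BTC_{n,k}$ is, in exactly one way, a completion of a marked tree with its standard order.
\end{cor}

For example, the internal nodes of an ordered tree with three leaves have numbers $1,2$ or $1,3$. For $k=0,1,2$, Proposition~\ref{prop:bij} gives $3!\cdot2/4=3$, $3!\,(3+4)/2=21$ and $3!\,(3+4)=42$ networks, in agreement with $|\BTC_3|=66$.

\section{Generation of networks}\label{sec:gen}

In this section all marked trees carry the standard order. We nest three lists: trees, markings of a tree, and completions of a marked tree. The lists are joined at \emph{raised} completions, which are those having all donors on the stem. Note that the stem is available to every donor, whatever the order.

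A \emph{sweep} of a node is a sequence of moves that takes it once through each of its positions, starting from the one it occupies. Any order will do, so we may prescribe the last position, as long as it differs from the first.

We start with trees. For $2\le i\le n$, let $v_i$ be the internal node of $T$ that has one subtree with least leaf $i$ and another containing a smaller leaf. The restriction $T_i$ of $T$ to $[i]$ has non-root nodes $1,\dots,i,v_2,\dots,v_i$. The \emph{position} of $v_i$ is the sibling of $i$ in $T_i$. It can be any of the $2i-3$ non-root nodes of $T_{i-1}$, and the positions determine $T$. Moving $v_i$, with its subtree containing $i$, above a node $c$ of $T_{i-1}$ changes its position to $c$ and leaves $T_{i-1}$ intact.

Now sweep $v_2$; at each of its positions sweep $v_3$; and so on. This lists all trees once, starting from any given one. When $v_i$ is about to move, we call the arc from $v_i$ to its other subtree \emph{critical}.

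\begin{lem}\label{lem:trees}
In a raised completion of $T$ whose critical arc is unmarked, the next move of the list of trees is an rSPR move. It produces a raised completion of a marking of the next tree.
\end{lem}

\begin{proof}
The critical arc is not subdivided, so removing $v_i$ joins its parent to a node of $T$. The node $v_i$ is reinserted immediately above $c$, hence below any hybrid node or donor on that arc. Every marked node still has exactly one outgoing arc carrying a hybrid node, and the donors stay on the stem.
\end{proof}

Next come the markings. In a raised completion, replacing one marked arc by another amounts to moving a hybrid node, which is an rSPR move that yields a raised completion.

\begin{lem}\label{lem:marks}
Let $n\ge3$ and $k\ge1$, and let $e$ be an arc of $T$. Starting from any marking, all markings of $T$ can be listed by replacing one arc at a time, so that $e$ is unmarked in the last one. If $k=1$, the two markings with the same marked node are consecutive.
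\end{lem}

\begin{proof}
List the $k$-subsets of the $n-1$ internal nodes in revolving-door order \citep[\S7.2.1.3]{Knuth}, which exchanges one element at a time. We name the nodes so that the list starts with the given set. For each subset, run through the $2^k$ choices of arcs with the reflected binary code \citep[\S7.2.1.1]{Knuth}, starting from the current choice. The net effect of this code is to switch the marked arc at exactly one node, which we may select.

If $k\ge2$, select in the last subset the tail of $e$ if $e$ is marked at that moment, and some other node if not. If $k=1$, the last subset is entered by a move, since $n\ge3$. If its node is the tail of $e$, we enter it by marking $e$.
\end{proof}

It remains to list the completions. Moving a donor above one of its positions is an rSPR move, and leaves every other donor on its arc.

\begin{lem}\label{lem:compl}
If $k\ge2$, the completions of a marked tree can be listed by rSPR moves, starting from any raised completion and ending at a raised one. If $k=1$, the same holds for the completions of the two markings with a given marked node, taken together.
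\end{lem}

\begin{proof}
Let $k=1$, with marked node $y$. Sweep $z_1$ from the stem to the arc entering $y$, move $h_1$ to the other arc leaving $y$, and sweep $z_1$ back to the stem. If the arc entering $y$ is the stem, both sweeps have a single entry.

Let $k\ge2$. We first list the placements of $z_1$ and $z_2$, ignoring the other donors. Two placements have both donors on the stem: the initial one, $A$, and its reversal $A'$. If $\tau_1=1$, sweep $z_2$ from $A$ to $A'$. Otherwise sweep $z_1$, and at each of its positions sweep $z_2$, omitting $A'$ from the first of these sweeps. There are at least $\tau_2-1\ge2$ positions of $z_2$ off the stem, so we can end every sweep of $z_2$ but the last one off the stem. The last one then starts off the stem, and we end it on the stem. One more move of $z_1$ gives $A'$.

Suppose that $i\ge3$ and that we have a list for $z_1,\dots,z_{i-1}$ ending with all of them on the stem. At each of its entries, sweep $z_i$ from wherever it is. This lists each placement of $z_1,\dots,z_i$ once. End the last sweep at whichever of the positions $z_1$, $z_2$ is not its first; then $z_i$ also ends on the stem. The lemma follows by induction on $i$.
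\end{proof}

Start from any raised completion. For each tree, list its markings by Lemma~\ref{lem:marks}, with $e$ the critical arc, and for each marking (each pair, if $k=1$) list its completions by Lemma~\ref{lem:compl}. Then pass to the next tree by Lemma~\ref{lem:trees}. For the last tree there is no critical arc to avoid, and for $k=0$ we just list the trees. By Corollary~\ref{cor:bij}, every network of $\BTC_{n,k}$ appears exactly once.

\begin{prop}\label{prop:time}
Any $m$ consecutive moves of this list are computed in time $O(m+n)$, using $O(n)$ words.
\end{prop}

\begin{proof}
We store the network, the marked tree with its values of $\low$, and $O(1)$ words for each sweep in progress. If $k=0$, a sweep of $v_n$ has $2n-3$ entries and costs $O(1)$ per move, and time $O(n)$ suffices between two such sweeps.

For $k\ge1$, call a sweep of $z_k$ a \emph{run}. A run has at least $\tau_k\ge k$ entries. It costs $O(1)$ per move if the donors and the first $\tau_k$ nodes of $T$ are kept in arrays. Consecutive runs are separated by at most two moves, and there are three cases.
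\begin{itemize}
\item The marked tree does not change. We inspect the sweeps in progress in time $O(k)$. The first position of a sweep is looked up only when its first move is due, by walking down past at most $k$ donors.
\item The marking changes. The next marking is found in time $O(k)$. The values of $\low$ change only at the tails of the two exchanged arcs and at their ancestors, and we recompute the preorder only up to the last marked node. The depth of a node is at most its number, so the cost is $O(\tau_k+\tau_k')$, where $\tau_k$ and $\tau_k'$ refer to the two adjacent runs.
\item The tree changes. We spend time $O(n)$, and each tree accounts for at least $2^k\binom{n-1}{k}\ge n$ networks.
\end{itemize}
Charge these costs to the adjacent runs or to the networks of the tree. Only $O(1)$ charges, each of size $O(n)$, fall outside the given $m$ moves.
\end{proof}

\begin{thm}\label{thm:list}
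For all $0\le k<n$, the networks of $\BTC_{n,k}$ can be listed, each exactly once, so that consecutive networks differ by one rSPR move. After preprocessing in time $O(n)$, each move is found and applied in worst-case time $O(1)$, with $O(n)$ words of memory. The same holds for $\BTC_n$, where $n-1$ of the steps insert an arc instead.
\end{thm}

\begin{proof}
We use a standard buffering argument. Let $C(m+n)$ be the bound in Proposition~\ref{prop:time}. The algorithm works on a private copy of the network and writes its moves to a queue of capacity $n+1$, pausing while the queue is full. The preprocessing fills the queue. Before each output we allow the algorithm $C$ steps, and then we apply the first move of the queue to the visible network. Suppose that $i$ outputs have been made since the queue was last full. Then the algorithm has run for at least $Ci$ steps without pausing, so it has either finished or written at least $i-n$ moves. In the latter case the queue holds at least $(n+1)+(i-n)-i=1$ move, as required.

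For $\BTC_n$ we concatenate the lists for $k=0,\dots,n-1$. Each ends at a raised completion. Inserting an arc from the stem to an arc that leaves an unmarked node gives a raised completion, from which the next list can start. For $n\ge3$ each list has at least $n$ entries, so Proposition~\ref{prop:time} still holds.
\end{proof}

\section{Random generation of networks}\label{sec:random}

In this section and the next, networks have $n+1\ge2$ leaves, and $j=n-k$ is their number of free nodes.

An unlabeled ordered tree corresponds to a \emph{path}: a sequence of positive integers that goes from $1$ to $1$ in $2n$ steps $\pm1$, where step $\tau$ goes up if node $\tau$ is internal. If the $l$-th up step is step $\tau$ and ends at height $x$, put
\[w_l=\tau+l-1=3l-x,\qquad\text{so that}\quad 2l-1\le w_l\le3l-2.\]
If $U\subseteq[n]$ indexes the unmarked internal nodes, the number of completions is
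\[\wt(U)=\prod_{l\notin U}\bigl(w_l-|U\cap[l]|\bigr).\]
Suppose that we draw a path and a set $U$ of size $j$ with probability proportional to $\wt(U)$. Choosing the leaf labels and the positions uniformly then gives, by Proposition~\ref{prop:bij}, a uniform ordered network. Forgetting the order gives a uniform element of $\BTC_{n+1,k}$.

All our algorithms repeat independent \emph{rounds} until one succeeds. Each round will take expected time $O(n)$ and succeed with probability at least $c$.

\subsection{An auxiliary problem}

Let $s=O(n^2)$ be a non-negative multiple of $3$. We first draw a path with probability proportional to $\prod_l(w_l+s)$. Let time run from $t_0=2s/3$ to $t_2=t_0+2n$, and let $x_t$ be the height at time $t$. If the $l$-th up step ends at $(t,x)$, then
\[\frac{w_l+s}{3l+s}=\omega(t,x):=1-\frac{2x}{3(t+x-1)}\in[\tfrac13,1].\]
So we may give each path the product of $\omega$ over its up steps as its weight.

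We shall build the path backwards, guided by a supersolution of the recurrence for these weights. Supersolutions of Airy type were introduced for asymptotic counting by \citet{EFW}, and applied to BTC networks by \citet{FYZ}. We need one that is valid at all heights. Let $a_1<0$ be the largest zero of the Airy function $\Ai$, and put
\[H_t=(3t/2)^{1/3},\qquad G(t,x)=\exp\Bigl(-\frac{6x^2+x}{18t}\Bigr)\Ai\Bigl(a_1+\frac{x}{H_t}\Bigr).\]
Thus $G(t,0)=0$ and $G(t,x)>0$ for $x>0$.

\begin{lem}\label{lem:super}
There is an integer $K_0$ such that, for all integers $t\ge2$ and $1\le x\le t+1$, we have $\lambda_t:=2+a_1H_t^{-2}-\frac2{3t}+K_0t^{-4/3}\asymp1$, and the numbers
\[p_+=\frac{G(t-1,x+1)}{\lambda_tG(t,x)},\qquad p_-=\frac{\omega(t,x)\,G(t-1,x-1)}{\lambda_tG(t,x)}\]
satisfy $1-C(x^2/t^2+t^{-4/3})\le p_++p_-\le1$.
\end{lem}

\begin{proof}
Put $H=H_t$, $\varepsilon=1/t$, $u=x/t\le3/2$, $v=a_1/H^2$ and $q=\sqrt{2u/3}\le1$. Let $\phi(\xi)=\Ai(a_1+\xi/H)$ and $\psi=\phi'/\phi$. The zero $a_1$ is simple, and $\Ai'(z)/\Ai(z)=-\sqrt z+O(1/z)$ as $z\to\infty$. Hence
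\begin{equation}\label{eq:psi}
\psi(\xi)=-\sqrt{2\xi/(3t)}+O(1/\xi+1/H)\qquad(\xi>0).
\end{equation}
Define
\[\delta_\pm=\pm1+(u\pm\varepsilon)\frac{(1-\varepsilon)^{-1/3}-1}{\varepsilon},\qquad
\log E_\pm=-\frac{6u^2+u\varepsilon\pm12u+(6\pm1)\varepsilon}{18(1-\varepsilon)}.\]
The function $g(\delta)=\phi(x+\delta)$ solves $g''=(V+2\varepsilon\delta/3)g$, where $V=v+2u/3$. Let $A_0$ and $A_1$ be the solutions with $(g(0),g'(0))$ equal to $(1,0)$ and $(0,1)$. They are entire in $(\delta,V,\varepsilon)$, and
\begin{equation}\label{eq:ratio}
\frac{G(t-1,x\pm1)}{G(t,x)}=E_\pm\frac{\phi(x+\delta_\pm)}{\phi(x)}=E_\pm\bigl(A_0(\delta_\pm)+A_1(\delta_\pm)\psi(x)\bigr).
\end{equation}
Therefore $\lambda_t(p_++p_-)=\alpha+\beta\psi(x)$, where
\[\alpha=E_+A_0(\delta_+)+\omega E_-A_0(\delta_-),\qquad\beta=E_+A_1(\delta_+)+\omega E_-A_1(\delta_-),\]
and $\omega=1-2u/(3(1+u-\varepsilon))$. We regard $\alpha$ and $\beta$ as analytic functions of $(u,v,\varepsilon)$ on a compact box. To first order in these three variables,
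\begin{align*}
E_+&=1-\tfrac{2u}3-\tfrac{7\varepsilon}{18},&\omega E_-&=1-\tfrac{5\varepsilon}{18},\\
A_0(\delta_\pm)&=1+\tfrac V2\pm\tfrac\varepsilon9,&A_1(\delta_\pm)&=\pm1+\tfrac{u\pm\varepsilon}3\pm\tfrac V6+\tfrac\varepsilon{18}.
\end{align*}
So, to first order, $\alpha=2+v-2\varepsilon/3$ and $\beta=0$. Put $\Phi=\alpha(u,0,0)-q\beta(u,0,0)$, which is $2+O(u^2)$. Using $\varepsilon\lesssim|v|$, $\beta(u,0,0)=O(u^2)$ and \eqref{eq:psi}, we get
\begin{equation}\label{eq:main}
\alpha+\beta\psi(x)=\Phi+v-\tfrac{2\varepsilon}3+O\bigl(u|v|+v^2+u^2/H\bigr).
\end{equation}

We claim that $\Phi\le2-cu^2$. At $v=\varepsilon=0$ we have $A_0(\delta)-qA_1(\delta)=e^{-q\delta}$ and $\delta_\pm=\pm1+q^2/2$. Also $\omega=(2-r)/(2+r)\le e^{-r}$, where $r=q^2/(1+q^2)\le1/2$. Hence
\[\Phi=e^{-q^3/2-3q^4/4}\bigl(e^{-q-q^2}+\omega e^{q+q^2}\bigr)\le2e^{-q^3/2-3q^4/4-r/2}\cosh z,\]
with $z=q+q^2-r/2=q+q^2(1+r)/2$. Expanding, and using $\sqrt{r(1-r)}\le3r/4+(1-r)/3$ and $r\le1/2$,
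\[\frac{z^2}2-\frac r2=\frac{q^3}2+q^4\Bigl(\frac58-\frac r4+\frac{r^2}8+\frac{\sqrt{r(1-r)}}2\Bigr)\le\frac{q^3}2+\frac{77}{96}q^4.\]
The function $z^2/2-\log\cosh z$ increases for $z\ge0$, and $z\ge q$. So its value is at least $q^4/12-q^6/45\ge11q^4/180$. Since $\frac34+\frac{11}{180}-\frac{77}{96}>\frac1{120}$, we obtain $\Phi\le2e^{-q^4/120}$, which proves the claim.

For large $t$, the term $-cu^2$ absorbs the error in \eqref{eq:main} up to $O(v^2)=O(t^{-4/3})$. This gives $p_++p_-\le1$, and we enlarge $K_0$ to cover the finitely many remaining pairs $(t,x)$. The lower bound follows from \eqref{eq:main} and $\Phi=2+O(u^2)$.
\end{proof}

No path passes through $(t-1,t+2)$, so from now on we set $p_+=0$ when $x=t+1$. Let $\pi=p_++p_-$. Let $(X_t)$ be the Markov chain that starts at $X_{t_2}=1$ and moves from $(t,x)$ to $(t-1,x\pm1)$ with probability $p_\pm/\pi$. By parity, $X_t\le t+1$ always holds.

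\begin{lem}\label{lem:chain}
We have $-\log\pi\lesssim x^2/t^2+t^{-4/3}$, and $\E\cosh(X_t/H_t)\le C$ for $1\le t\le t_2$.
\end{lem}

\begin{proof}
We keep the notation of the previous proof. By \eqref{eq:psi} and the first equality in \eqref{eq:ratio}, $p_+\asymp1$ if $x\le t$ and $p_-\asymp1$ if $x\ge2$. So $\pi\ge c$, and the first claim follows from Lemma~\ref{lem:super}; for $x=t+1$ it is trivial.

Let $\theta=(p_+-p_-)/\pi$ be the drift. For $2\le x\le t$ we have $E_+/E_-\le e^{-4u/3}$ and $1/\omega=1+2x/(3t+x-3)\le e^{4u/3}$. Integrating \eqref{eq:psi} at time $t-1$ over $[x-1,x+1]$, we get $\frac12\log(p_+/p_-)\le-q+O(1/x+1/H)$. Therefore
\[\theta\le-\tanh q+O(1/x+1/H),\]
and this is also true for $x=1$ and $x=t+1$. Since $u/3=q^2/2$ and $\tanh q\ge3q/4$ on $[0,1]$, it follows that $\theta+u/3\le-q/4+O(1/x+1/H)$.

Put $y=x/H$, so that $q=\sqrt y/H$, $\tanh y\le x/H$ and $x/H_{t-1}=y+u/(3H)+O(H^{-2})$. The addition formula for $\cosh$ gives
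\begin{align*}
\E\bigl[\cosh(X_{t-1}/H_{t-1})\mid X_t=x\bigr]
&=\cosh y\,\Bigl(1+\frac{(\theta+u/3)\tanh y}H+O(H^{-2})\Bigr)\\
&\le\cosh y\,\Bigl(1+\frac{C-\frac14\sqrt y\tanh y}{H^2}\Bigr)\\
&\le(1-H^{-2})\cosh y+C'H^{-2}.
\end{align*}
As $H>1$, downward induction on $t$ proves the second claim.
\end{proof}

\begin{prop}\label{prop:path}
A path can be drawn with probability proportional to $\prod_l(w_l+s)$ in expected time $O(n)$. It satisfies $\E x_t\lesssim t^{1/3}$ for $t_0<t\le t_2$. The total $\omega$-weight $\Omega_s$ of all paths satisfies
\begin{equation}\label{eq:Omega}
\Omega_s\asymp4^n\Bigl(n^{-3/2}+(s+1)^{-1/3}(s+n)^{-2/3}\Bigr)e^{a_1((s+3n)^{1/3}-s^{1/3})}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:chain}, $\E X_t^2\lesssim t^{2/3}$. So the expected sum of $-\log\pi$ along the chain is $O(1)$. By Markov's inequality there is a constant $C_1$ such that, for any fixed $t_1$, with probability at least $1/2$ this sum is at most $C_1$ and $X_{t_1}\le C_1H_{t_1}$. Put
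\[L=\min\bigl(2n,\lceil t_0^{2/3}\rceil+L_0\bigr),\qquad t_1=t_0+L.\]
We choose the constant $L_0$ so that $C_1H_{t_1}\le L$ whenever $L<2n$. In that case $H_{t_1}\asymp\sqrt L$.

The number of positive walks from $(t_0,1)$ to $(t_1,x)$ is $M(x)=\frac x{L+1}\binom{L+1}{(L+1+x)/2}$. By the cycle lemma, a sequence of $L+1$ steps $\pm1$ with sum $x$ has exactly $x$ rotations with positive partial sums. A uniform such rotation of a uniform sequence is therefore a uniform positive walk, once its first step is dropped. It is found in time $O(L)$, and its expected maximum is $O(x+\sqrt L)$. A round proceeds as follows.
\begin{enumerate}
\item If $L=2n$, put $x=1$. Otherwise start at $(t_2,1)$ and move to $(t-1,x\pm1)$ with probability $p_\pm$, failing with probability $1-\pi$, until time $t_1$. Then continue with probability $\kappa(x)=c_0L2^{-L}M(x)/G(t_1,x)$, and fail otherwise.
\item Draw a uniform positive walk from $(t_0,1)$ to $(t_1,x)$.
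\item Succeed with probability the product of $\omega$ over the up steps of that walk.
\end{enumerate}
Let $L<2n$. Stirling's formula gives $M(x)\lesssim2^LxL^{-3/2}e^{-cx^2/L}$, while
\[G(t_1,x)\gtrsim\frac x{\sqrt L}\exp\bigl(-C(x/\sqrt L)^{3/2}-Cx^2/t_1\bigr).\]
We have $L/t_1\to0$ as $t_0\to\infty$, and bounded $t_0$ leaves finitely many cases. Hence $\kappa\le1$ for a suitable constant $c_0>0$. Both estimates are sharp up to constants when $x\le C_1H_{t_1}$ has the right parity, so $\kappa(x)\ge c$ for such $x$.

The values of $G$ telescope. So a round returns a given path with probability equal to its weight times
\[\frac{c_0L2^{-L}}{G(t_2,1)\prod_{t_1<t\le t_2}\lambda_t}\quad\text{if }L<2n,\qquad\frac1{M(1)}\quad\text{if }L=2n.\]
The output thus has the required law. By the choice of $C_1$, step (1) is passed with $x\lesssim\sqrt L$ with probability at least $c$. Since $-\log\omega\lesssim x_t/t$, the expected sum of $-\log\omega$ in step (3) is then $O(L^{3/2}/(t_0+1))=O(1)$. By Jensen's inequality, a round succeeds with probability at least $c$.

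It follows that the law of the output is at most $C$ times the law of the chain $(X_t)$ followed by step (2). This gives $\E x_t\lesssim t^{1/3}$. It also follows that $\Omega_s$ is, up to a constant factor, the inverse of the displayed multiplier. If $L=2n$, this is $M(1)\asymp4^nn^{-3/2}$. If $L<2n$, we use $G(t_2,1)\asymp t_2^{-1/3}$, $L\asymp t_1^{2/3}$, $H_{t_1}=s^{1/3}+O(1)$ and
\[\prod_{t_1<t\le t_2}\lambda_t\asymp2^{t_2-t_1}(t_1/t_2)^{1/3}e^{a_1(H_{t_2}-H_{t_1})}.\]
The first summand in \eqref{eq:Omega} dominates in the former case, where the exponential is $\asymp1$, and the second one in the latter.

It remains to make the random choices exactly. To realize a probability $p$, we compare it with a uniform real whose digits are drawn on demand. We compute $p$ with error $2^{-d}$ for $d=1,2,4,\dots$ until the comparison is decided \citep[compare][]{DZ}. Stage $d$ is reached with probability $O(2^{-d/2})$. So if it costs $R\,d^{O(1)}$, the expected cost is $O(R)$.

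For $p_\pm$ we may take $R=1$. Indeed, $u$, $v$, $\varepsilon$ and $y=x/H_t$ are found to $d^{O(1)}$ significant digits in time $d^{O(1)}$. By \eqref{eq:ratio} we then need only power series at bounded arguments and the bounded number $\psi(x)$. If $y\le d+C$, we compute $x\psi(x)=y\Ai'(a_1+y)/\Ai(a_1+y)$ from the Taylor series at $a_1$. Here $d^{O(1)}$ terms and digits suffice, because $\Ai(a_1+y)/y\gtrsim e^{-Cy^{3/2}}$. For larger $y$ we use $O(d)$ terms of the asymptotic series of $\Ai$ and $\Ai'$, whose remainders are bounded by the first omitted terms \citep[\S9.7(iii)]{DLMF}.

The other two probabilities are used once per round. They involve $O(n)$ factors that are ratios of $O(\log n)$-bit integers, and one value of $G$. Floating-point arithmetic with $O(d+\log n)$ digits gives $R=n$.
\end{proof}

\subsection{Choosing the unmarked nodes}

We shall obtain $U$ from an urn process, for which we need the following estimate.

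\begin{lem}\label{lem:urn}
Let $Z_0=z\ge1$. Given the past, let $Z_l=Z_{l-1}+1$ with probability $e_lZ_{l-1}$, and $Z_l=Z_{l-1}$ otherwise, where the $e_l$ are constants. Suppose that the second alternative always has probability at most $\gamma$. Then $\mu=\E Z_n=z\prod_l(1+e_l)$ and $\Var Z_n\le\gamma\mu(\mu-z)/z$.
\end{lem}

\begin{proof}
The means satisfy $\mu_l=(1+e_l)\mu_{l-1}$, and
\[\Var Z_l\le(1+e_l)^2\Var Z_{l-1}+\gamma(\mu_l-\mu_{l-1}).\]
So $\Var Z_l/\mu_l^2$ grows by at most $\gamma(1/\mu_{l-1}-1/\mu_l)$ at step $l$. Now sum over $l$.
\end{proof}

Let $K$ be a large constant, and assume in this subsection that $k>K$ and $j>Kn^{1/3}$. The implied constants here do not depend on $K$. The function $F(s)=s^{2/3}(s+3n)^{1/3}-s$ is concave and increasing. It takes the value $j$ at the positive root $s^*$ of $3ks^2=3j^2s+j^3$. Put
\begin{equation}\label{eq:param}
s=3\lceil s^*/3\rceil,\qquad B=\min(s,\lfloor j/2\rfloor),\qquad\sigma=\frac{\sqrt{jB(s+j)}}s,\qquad\eta=\frac{s+j}{jB}.
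\end{equation}
If $j\le n/2$, then $s\asymp j^{3/2}n^{-1/2}\lesssim j$. Otherwise $s\asymp n^2/k\gtrsim n$. In both cases,
\begin{equation}\label{eq:sizes}
B\asymp\min(s,n),\qquad\eta\lesssim\frac1s+\frac1k\lesssim\frac1K,\qquad\sigma=\sqrt\eta\,\frac{jB}s,\qquad\min\Bigl(B,\frac{jB}s\Bigr)\ge\frac1\eta.
\end{equation}

\begin{prop}\label{prop:middle}
If $K$ is large enough, a path and a set $U$ of size $j$ can be drawn with probability proportional to $\wt(U)$ in expected time $O(n)$.
\end{prop}

\begin{proof}
Draw a path by Proposition~\ref{prop:path}, and consider an urn that starts with $s$ white balls. At step $l$ we add black balls until the urn holds $w_l+s$ balls. We then choose a ball uniformly and add a copy of it. Let $U$ be the set of steps that choose white. Given the path, a set $U$ of size $j$ has probability
\begin{equation}\label{eq:urn}
s^{(j)}\wt(U)\Big/\prod_l(w_l+s).
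\end{equation}
So, conditionally on $|U|=j$, the path and $U$ have the required law. To impose this condition we postpone part of the randomness, as in the probabilistic divide-and-conquer method of \citet{AD}.

\emph{The round.} Run the first $B$ steps, and let $m$ of them choose white. Put $W=s+m\in[s,2s]$ and $r=j-m\in[j/2,j]$. The urn has received $w_B-B+1\ge B$ black balls that are not copies. Declare $B$ of them \emph{special}, together with the $W$ white balls and all later copies of special balls. In the remaining steps, decide only whether the chosen ball is special. This does not require the colours, and takes time $O(n)$.

Suppose that $D$ steps choose a special ball, and put $b=D-r$. The colours at these steps follow a classical P\'olya urn. So exactly $r$ of them are white with probability
\[f(b)=\binom{r+b}r\frac{W^{(r)}B^{(b)}}{(W+B)^{(r+b)}},\]
where $f(b)=0$ for $b<0$, and all $r$-subsets are equally likely. The round succeeds with probability $c_1\sigma f(b)$, and then colours white a uniform $r$-subset of the special steps. This probability is realized with $R=n$, as in the previous proof. The output has the required law provided that $c_1\sigma f\le1$ always holds.

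\emph{Estimates for $f$.} Put $S=W+B+r+b$. For $b\ge1$, Stirling's formula gives
\[f(b)\asymp\Bigl(\frac{r+b}{rb}\cdot\frac{WB}{W+B}\cdot\frac S{(W+r)(B+b)}\Bigr)^{1/2}e^{-I}.\]
Here $I=\sum o\log(o/\bar o)$ is summed over the entries $o$ of the table with rows $(r,b)$ and $(W,B)$, and $\bar o$ is the row sum times the column sum divided by $S$. From $1-1/z\le\log z\le z-1$ we get
\[0\le I\le\sum\frac{(o-\bar o)^2}{\bar o}=\frac{S\,(rB-bW)^2}{(r+b)(W+B)(W+r)(B+b)}.\]
If $b\asymp jB/s$, then $r+b\asymp j$, $W+B\asymp s$, $S\asymp W+r\asymp s+j$ and $B+b\asymp B(s+j)/s$. Therefore
\begin{equation}\label{eq:f}
f(b)\asymp\sigma^{-1}e^{-I}\quad\text{and}\quad0\le I\lesssim\frac{(rB-bW)^2}{\sigma^2s^2}\qquad\text{if }b\asymp jB/s.
\end{equation}
For $b\ge0$, we have $f(b+1)\ge f(b)$ exactly when $(b+1)W\le r(B-1)$. So $f$ is largest at $\lfloor r(B-1)/W\rfloor$, which is $\asymp jB/s$ by \eqref{eq:sizes}. Hence $f\lesssim1/\sigma$, and a suitable constant $c_1>0$ exists.

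\emph{The probability of success.} Given the path, Lemma~\ref{lem:urn} applies to the number $Z_l$ of white balls, with $z=s$, $e_l=1/(w_l+s)$ and $\gamma=3n/(3n+s)\lesssim B/s$. If the $l$-th up step ends at $(t,x)$, then $t\asymp s+l$ and
\[\log(1+e_l)=\frac13\log\frac{s+3l}{s+3l-3}+O(x/t^2).\]
Thus $\mu=(s+F(s))e^{O(\Xi)}$, where $\Xi=\sum_tx_t/t^2$. Proposition~\ref{prop:path} gives $\E\,\Xi\lesssim Bs^{-5/3}\le Bs^{-3/2}\le1$. By concavity, $0\le F(s)-j\le3j/s^*\lesssim\sigma$. Also $(s+j)Bs^{-3/2}\le\sqrt2\,\sigma$, because $B\le\min(s,j)$. So, with probability at least $9/10$, the path satisfies $|\mu-s-j|\lesssim\sigma$. Since $\sigma\lesssim j$, Lemma~\ref{lem:urn} gives $\Var Z_n\lesssim\sigma^2$ for such a path.

Let $\mathcal F$ denote the path, the first $B$ steps and the set of special steps. Then
\[\Delta:=s+j-\E[Z_n\mid\mathcal F]=r-\frac{DW}{W+B}=\frac{rB-bW}{W+B}.\]
Taking a conditional expectation does not increase the variance. So, by Chebyshev's inequality, $|\Delta|\le C\sigma$ with probability at least $1/2$. In that event $|b-rB/W|\le2C\sqrt\eta\,jB/s$. As $jB/(4s)\le rB/W\le jB/s$, this implies $b\asymp jB/s$ when $K$ is large. Now \eqref{eq:f} gives $f(b)\gtrsim1/\sigma$, and the round succeeds with probability at least $c$.
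\end{proof}

\subsection{Few or many hybrid nodes}

We now fix $K$, and treat the two remaining ranges.

\begin{prop}\label{prop:ends}
If $k\le K$ or $j\le Kn^{1/3}$, a uniform element of $\BTC_{n+1,k}$ can be drawn in expected time $O(n)$.
\end{prop}

\begin{proof}
If $k\le K$, draw a uniform path and a uniform set $U$ of size $j$, and succeed with probability $\wt(U)/(3n)^k$. For large $n$, with probability at least $c$ all marked nodes have index $l>n/2$, and then $\wt(U)\ge(n/2)^k$. So a round succeeds with probability at least $c$.

If $j\le Kn^{1/3}$, use Proposition~\ref{prop:path} with $s=0$ to draw a uniform completion with all $n$ internal nodes marked. Succeed if at least $j$ donors lie on the stem. In that case delete the top $j$ donors and their hybrid nodes, and unmark the corresponding nodes, keeping the order of $T$. Every ordered network with $j$ free nodes arises from exactly $j!$ completions, one for each order of the deleted donors. So each network of $\BTC_{n+1,k}$ is returned with probability
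\begin{equation}\label{eq:top}
2^jj!\big/|\BTC_{n+1,n}|.
\end{equation}

Let $Z_l-1$ be the number of donors among $z_1,\dots,z_l$ that lie on the stem. Given the path, $Z_l$ increases with probability $Z_{l-1}/w_l$. For a constant $l_0\ge7$, the first $\min(l_0,n)$ donors all lie on the stem with probability at least $3^{-l_0}$. This settles the case $n\le l_0$. Otherwise, given this event, Lemma~\ref{lem:urn} shows that $Z_n$ has mean $\mu\ge cl_0^{2/3}n^{1/3}$, with $c$ independent of $l_0$, and variance at most $\mu^2/8$. So $Z_n\ge\mu/2$ with probability at least $1/2$, and $\mu/2\ge j+1$ if $l_0$ is large enough.
\end{proof}

\begin{thm}\label{thm:random}
An exactly uniform element of $\BTC_{n+1,k}$ can be drawn in expected time $O(n)$, uniformly in $0\le k\le n$. The same holds for $\BTC_{n+1}$.
\end{thm}

\begin{proof}
The first claim follows from Propositions~\ref{prop:middle} and~\ref{prop:ends}. For the second, choose $j\ge0$ with probability $2^{-j-1}$. Fail if $j>n$, and otherwise continue with probability $1/j!$. Then run one round of the second procedure in Proposition~\ref{prop:ends}, for which \eqref{eq:top} holds whatever the size of $j$. Every network of $\BTC_{n+1}$ is returned with the same probability $1/(2|\BTC_{n+1,n}|)$, and the round succeeds whenever $j=0$.
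\end{proof}

This last step is an algorithmic form of the inequality $|\BTC_{n+1,n-j}|\le|\BTC_{n+1,n}|/(2^jj!)$ of \citet{FYZ}.

\section{Bounding the number of networks}\label{sec:count}

The success probabilities above lie between two positive constants. They therefore give matching upper and lower bounds on the number of networks.

\begin{cor}
With $\Omega_s$ given by \eqref{eq:Omega}, and $s$ and $\sigma$ by \eqref{eq:param}, we have, uniformly in $0\le k\le n$,
\[\frac{|\BTC_{n+1,k}|}{(n+1)!}\asymp
\begin{cases}
2^nn^{2k-3/2}&\text{if }k\le K,\\[1mm]
\dfrac{\Omega_0\,3^nn!}{2^jj!}&\text{if }j\le Kn^{1/3},\\[3mm]
\dfrac{\Omega_s\prod_{l=1}^n(s+3l)}{2^j\,\sigma\,s^{(j)}}&\text{otherwise.}
\end{cases}\]
\end{cor}

\begin{proof}
Let $Y$ be the sum of $\wt(U)$ over all paths and all sets $U$ of size $j$. By Proposition~\ref{prop:bij}, the left-hand side is $2^{-j}Y$. In the first case, the proof of Proposition~\ref{prop:ends} gives $Y\asymp4^nn^{-3/2}\binom nk(3n)^k$. The second case follows from \eqref{eq:top} and $|\BTC_{n+1,n}|=(n+1)!\,\Omega_0\,3^nn!$. In the third case, by \eqref{eq:urn}, a round of Proposition~\ref{prop:middle} succeeds with probability $c_1\sigma s^{(j)}Y/\bigl(\Omega_s\prod_l(s+3l)\bigr)$.
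\end{proof}

For $j=0$ this recovers the estimate of \citet{FYZ}. Sharper results are known near the two ends of the range \citep{MS,PVa,YZa}; the corollary also covers every $k$ in between.

\section{Conclusion}\label{sec:concl}

A BTC network is a marked tree together with one independent choice for each hybrid node. This description lets us list all networks with one rearrangement and constant time per network, and draw a uniform one in time proportional to its size. Neither time bound can be improved beyond constant factors, and both hold for every number of hybrid nodes.

Some questions remain. We have not shown that the list can be closed into a cycle, or that the more local rNNI moves would suffice. The constants built into the sampler are absolute, but we have not computed them and have not implemented the algorithms.

\end{document}
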